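# Head Starts in Quickest Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which starting values make the Shiryaev–Roberts rule minimax, up to a vanishing error, under Pollak's criterion. In every regular i.i.d. model there is a finite critical head start, and a fixed head start is third-order optimal if and only if it is at least this value. The head start proposed in the literature, which equalizes the delays for immediate and distant changes, is too small in every such model. For Brownian motion we compute the critical value exactly. We also show, at every false-alarm level, that replacing Pollak's random start by its mean lowers the delay at every change time. Two conjectures of Banerjee and Moustakides are false.

## 1 Introduction

Monitoring systems must raise an alarm soon after something changes, and rarely otherwise. A standard tool is the Shiryaev–Roberts rule, which accumulates likelihood ratios and stops when their sum crosses a threshold. Its weak point is the beginning: a change at time zero meets an empty statistic and takes longest to detect.

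Pollak (1985) repaired this by drawing the initial value at random from the quasi-stationary distribution. His rule is *third-order optimal*: as false alarms become rare, its worst-case delay exceeds the minimax delay by $o(1)$. But it needs a random draw from a distribution that changes with the threshold. Moustakides, Polunchenko and Tartakovsky (2011) proposed a deterministic *head start* instead. Which head starts work?

We answer this for all fixed head starts. We give (i) a necessary and sufficient condition for third-order optimality; (ii) a proof that the condition can always be met; (iii) a proof that the proposed equalizing head start never meets it; and (iv) for Brownian motion, the exact critical value and a non-asymptotic comparison with Pollak's rule.

### 1.1 Outline of contribution

**A critical head start.** Each change time gives rise to a concave utility function over initial values. A head start guards against that change time exactly when it is at least the certainty equivalent of the stationary law of the statistic. We show that these certainty equivalents are bounded, and that the one for time zero is never the largest (Theorem 1).

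**Removing the randomization.** For a change in the drift of a Brownian motion, starting at the mean of the quasi-stationary law preserves the mean time to false alarm and strictly reduces every conditional delay. A slightly smaller head start improves both (Theorem 2).

**The Brownian constant.** With drift $\sqrt2$, the critical head start is the root $\bar r\approx5.120$ of a Bessel equation (Theorem 3). The value $2.2998\ldots$ conjectured by Banerjee and Moustakides (2016) therefore fails. So does their main conjecture, on exact minimaxity over exponential priors (Theorem 4).

### 1.2 Related literature

**Head starts.** The closest paper is Tartakovsky, Pollak and Polunchenko (2012), whose expansions we use. Their Theorem 3.4(iii) gives third-order optimality *provided* the head start is chosen so that the worst-case delay equals the limiting delay for distant changes. For the existence of such a choice they rely on numerical evidence (their Remark 3.3), and they propose the equalizing head start as a concrete design. Theorem 1 needs no such proviso and shows that this design always falls short.

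Moustakides, Polunchenko and Tartakovsky (2011) observed numerically that deterministic starts can beat Pollak's rule at every change time. Polunchenko and Tartakovsky (2010) proved that a deterministic start is exactly minimax in a special discrete-time example. Tajer (2026) studies Pollak's problem non-asymptotically. Our concern is with rules that have a single head start and a constant threshold.

**Continuous time.** Feinberg and Shiryaev (2006) bounded the minimax delay from below, and Polunchenko (2017a) showed that Pollak's randomized rule attains the bound up to $o(1)$. The corresponding claim for a deterministic start is posed as open by Banerjee and Moustakides (2016) and by Li and Polunchenko (2019). Theorem 3 settles it.

**Tools.** Comparing certainty equivalents through relative concavity is due to Pratt (1964). Estimates like those in Lemma 2 are familiar from branching processes in random environments (Guivarc'h and Liu, 2001; Geiger, Kersting and Vatutin, 2003). Lemma 3 is a form of the variation-diminishing property of diffusions (Karlin, 1968). We prove the versions we need.

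**Outline.** Section 2 sets up the model. Section 3 treats i.i.d. observations, Section 4 Brownian motion, and Section 5 exponential priors. Proofs are in the Appendix.

## 2 Model

**Observations.** The observations $X_1,X_2,\ldots$ are independent. Under $P_\nu$, the first $\nu\in\{0,1,\ldots,\infty\}$ have density $f_\infty$ and the rest have density $f_0$. Put
$$Z_n=\log\frac{f_0(X_n)}{f_\infty(X_n)},\qquad S_n=Z_1+\dots+Z_n,\qquad I=E_0Z_1 .$$

**Assumption 1.** The two laws are mutually absolutely continuous, $Z_1$ has a continuous distribution, and $E_0Z_1^2<\infty$.

**The statistician's problem.** For a possibly randomized stopping time $T$, define
$$D_\nu(T)=E_\nu[T-\nu\mid T>\nu],\qquad J(T)=\sup_{\nu<\infty}D_\nu(T),\qquad J^*(\gamma)=\inf_{E_\infty T\ge\gamma}J(T).$$

**Rules with a head start.** For $r\ge0$, let $R_0^r=r$ and $R_n^r=(1+R_{n-1}^r)e^{Z_n}$. Then
$$R_n^r=e^{S_n}\Big(r+\sum_{k=0}^{n-1}e^{-S_k}\Big).$$
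The rule with threshold $A$ is $T_A^r=\inf\{n\ge1:R_n^r\ge A\}$.

**Definition 1 (Third-order optimality).** The head start $r$ is *third-order optimal* if $J(T_A^r)-J^*(E_\infty T_A^r)\to0$ as $A\to\infty$.

**Known expansions.** Let $\pi$ be the $P_\infty$-law of $\sum_{k\ge1}e^{S_k}$, which is the stationary law of the statistic. Define
$$W=\sum_{k\ge0}e^{-S_k},\qquad C(x)=E_0\log(x+W),\qquad C_\infty=\int C\,d\pi .$$
Tartakovsky, Pollak and Polunchenko (2012, Theorems 3.1, 3.2 and 3.4(i)–(ii)) show that there are constants $\zeta>0$ and $\kappa$ such that, for each fixed $r\ge0$, as $A,\gamma\to\infty$,
$$E_\infty T_A^r=(A/\zeta)(1+o(1)),\tag{1}$$
$$I\,E_0T_A^r=\log A+\kappa-C(r)+o(1),\tag{2}$$
$$I\,J^*(\gamma)=\log(\zeta\gamma)+\kappa-C_\infty+o(1).\tag{3}$$

**Definition 2 (Equalizing head start).** The *equalizing head start* $r^*$ is the solution of $C(r^*)=C_\infty$.

By (1)–(3), $r^*$ attains the minimax delay up to $o(1)$ when the change occurs at time zero. The question is what happens at later times.

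## 3 The critical head start

Let $C_\nu(x)=E_\infty C(R_\nu^x)$. Our first step removes the threshold from the problem.

**Proposition 1 (Excess delay).** *Under Assumption 1, for every $r\ge0$,*
$$\lim_{A\to\infty}\big[J(T_A^r)-J^*(E_\infty T_A^r)\big]=\frac1I\,\sup_{\nu<\infty}\big[C_\infty-C_\nu(r)\big].$$

The value of a head start $x$ against a change at time $\nu$ is thus measured by $U_\nu(x)=C_\nu(x)-C_\nu(0)$. All these functions can be written in terms of one random variable.

**Lemma 1.** *For all $x\ge0$,*
$$U_\nu(x)=E_\nu\log(1+x/W),\qquad \sum_{\nu\ge0}U_\nu(x)=E_0\big[W\log(1+x/W)\big].$$

In particular, $U_\nu$ is continuous, strictly increasing, concave and unbounded.

**Definition 3 (Critical head start).** Let $r_\nu$ be the certainty equivalent of $\pi$ under $U_\nu$, that is, $U_\nu(r_\nu)=\int U_\nu\,d\pi$. The *critical head start* is $r_c=\sup_\nu r_\nu$.

Since $\pi$ is stationary, $\int C_\nu\,d\pi=C_\infty$. Hence $C_\nu(r)\ge C_\infty$ if and only if $r\ge r_\nu$. Note that $r_0=r^*$.

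**Theorem 1 (Critical head start).** *Under Assumption 1:*

*(i) a head start $r$ is third-order optimal if and only if $r\ge r_c$;*

*(ii) $r_c<\infty$;*

*(iii) $r_c>r^*$, so the equalizing head start is not third-order optimal.*

**Proof sketch of Theorem 1.** Part (i) follows from Proposition 1. For part (ii), the difficulty is that $\pi$ has infinite mean, so the $r_\nu$ would diverge if $U_\nu$ became nearly linear. A random-walk estimate shows that $U_\nu(x)/U_\nu'(0)$ lies between $\log(1+x)$ and $Kx^a$ for some $a<1$, uniformly in $\nu$. For part (iii), Lemma 1 shows that $\sum_\nu U_\nu$ is strictly less concave than $U_0$. Its certainty equivalent therefore exceeds $r^*$, and so must that of some summand. Details are in Appendix A.

## 4 Brownian motion

We now observe $d\xi_t=\sqrt2\,\mathbf 1\{t>\nu\}\,dt+dB_t$, with $\nu\in[0,\infty]$. Any other nonzero drift reduces to this one by scaling. Put
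$$S_t=\sqrt2\,\xi_t-t,\qquad R_t^r=e^{S_t}\Big(r+\int_0^te^{-S_s}ds\Big),\qquad T_A^r=\inf\{t\ge0:R_t^r\ge A\}.$$
The quantities $D_t$, $J$, $J^*$ and Definition 1 carry over. The generators of $R$ before and after the change are
$$L=x^2\partial_x^2+\partial_x,\qquad L_0=x^2\partial_x^2+(2x+1)\partial_x ,$$
and the stationary law under $P_\infty$ is $\pi(dx)=x^{-2}e^{-1/x}dx$. With $\mathrm E_1$ the exponential integral, let
$$h(x)=\int_0^\infty e^{-s}\log(1+sx)\,ds=e^{1/x}\mathrm E_1(1/x).$$
Then $L_0h=1$ and $\int h\,d\pi=1$. Dynkin's formula gives, for $r<A$,
$$E_\infty T_A^r=A-r,\qquad D_t(T_A^r)=h(A)-E_\infty\big[h(R_t^r)\mid T_A^r>t\big].\tag{4}$$

**Pollak's rule.** The quasi-stationary law $Q_A$ has a positive density on $(0,A)$. If $R_0\sim Q_A$ and $T$ is the hitting time of $A$, then
$$P_\infty(R_t\in\cdot\,,\,T>t)=e^{-\lambda_At}Q_A(\cdot)$$
for some $\lambda_A>0$ (Polunchenko, 2017b). Let $\mu_A$ be the mean of $Q_A$. Pollak's rule starts from $Q_A$. Its mean time to false alarm is $A-\mu_A$, and its delay at every change time is
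$$d_A=h(A)-\int h\,dQ_A .$$
By Feinberg and Shiryaev (2006) and Polunchenko (2017a),
$$J^*(\gamma)=h(\gamma)-1+o(1),\qquad d_A=h(A)-1+o(1).\tag{5}$$

**The constant.** Define
$$v(x)=\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{s(1+sx)}},\qquad \psi=-4(x^2v'+v).$$
We show in Lemma 5 that $\psi$ is increasing, solves $L\psi=-\psi/4$, and has a unique zero $\bar r$. In terms of modified Bessel functions, $v(x)=x^{-1/2}e^{1/(2x)}K_0(1/(2x))$. Hence $\bar r=1/(2z)$, where
$$(1-2z)K_0(z)=2zK_1(z).$$
Numerically, $\bar r\approx5.120$.

**Theorem 2 (Deterministic starts dominate).** *For every $A>0$ there is a number $z_A$ with $z_A<\mu_A$ and $z_A\le\bar r$ such that*
$$D_t(T_A^r)<d_A\qquad\text{for all }t\ge0\text{ and all }r\in(z_A,A).$$
*The weak inequality holds at $r=z_A$.*

Thus $r=\mu_A$ gives the same mean time to false alarm as Pollak's rule and a smaller delay at every change time. Any $r\in(z_A,\mu_A)$ also gives a longer mean time to false alarm. The bound $z_A\le\bar r$ does not depend on $A$, and the next result shows that it is best possible.

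**Theorem 3 (Brownian critical head start).** *A head start $r$ is third-order optimal if and only if $r\ge\bar r$. The equalizing head start $r^*\approx2.2998$, defined by $h(r^*)=1$, satisfies $r^*<\bar r$.*

For a general drift $\mu$, the critical value is $2\bar r/\mu^2\approx10.24/\mu^2$.

**Proof sketch of Theorems 2 and 3.** Killing at the threshold destroys concavity, so Jensen's inequality does not apply directly. A restriction on sign changes survives. We use it to show that if a head start failed at some time, the gain over Pollak's rule, viewed as a function of the start, would lie below a function with nonpositive $Q_A$-mean. This is impossible because the gain averages to zero. For the converse we show that, without killing, the normalized gain converges to $\psi$ along a sequence of times. Details are in Appendix B.

## 5 Exponential priors

Banerjee and Moustakides (2016) study a less demanding criterion. The change time has an atom at zero and is otherwise exponential, and the conditional delay is maximized over both parameters of this prior. The resulting risk is a supremum of weighted averages of the $D_t(T)$, so it is at most $J(T)$.

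Under the constraint $E_\infty T\ge\gamma$, their candidate is $T=T^r_{\gamma+r}$. With
$$F(\lambda)=E_\infty\int_0^Te^{-\lambda t}\big(h(r)-h(R_t^r)\big)\,dt,$$
its head start $r=r(\gamma)$ is determined by $F(0)=0$. They conjecture that $F(\lambda)\le0$ for all $\lambda\ge0$, show that this would make $T$ exactly minimax, and display numerical checks for $\gamma=5$ and $\gamma=20$.

Let $p(x)=h(x)/x$. Define $x_0$ and $\gamma_0>0$ by
$$p(x_0)=\tfrac12,\qquad \int_{x_0}^{x_0+\gamma_0}p(x)\,dx=\gamma_0\big(1-h(x_0)\big).$$
Numerically, $x_0\approx1.639$ and $\gamma_0\approx29.4$.

**Theorem 4 (Exponential priors).** *For every $\gamma>\gamma_0$, we have $F(\lambda)>0$ for all large $\lambda$. Moreover, as $\gamma\to\infty$, the risk of the candidate exceeds the minimax risk by an amount bounded away from zero.*

The reason is local. Since $Lh=2p-1$, the delay initially rises with the change time whenever the head start exceeds $x_0$. The head start $r(\gamma)$ passes $x_0$ at $\gamma=\gamma_0$.

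## 6 Summary

One fixed head start always matches the third-order optimality of Pollak's randomized rule, and the head starts that do so form a half-line (Theorem 1). Equalizing the delays at zero and infinity never reaches that half-line. For Brownian motion we found its endpoint (Theorem 3), showed that the random start is dominated at every threshold (Theorem 2), and disproved the conjecture on exponential priors (Theorem 4). We have not proved a discrete-time version of Theorem 2, and we make no claim about the sign of $F$ when $\gamma\le\gamma_0$.

---

# Appendix

**Outline of Appendix.** Appendix A proves the discrete-time results. Appendix B proves Theorems 2 and 3. Appendix C proves Theorem 4.

## Appendix A: Proof of Theorem 1

### A.1 Preliminaries

Let $m(a)=E_\infty e^{aZ_1}$. This function is strictly convex on $[0,1]$ with $m(0)=m(1)=1$, so $m(a)<1$ for $a\in(0,1)$. For such $a$, subadditivity of $x\mapsto x^a$ gives
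$$\int x^a\,d\pi\le\sum_{k\ge1}m(a)^k<\infty,\qquad E_0W^a\le\sum_{k\ge0}m(1-a)^k<\infty .$$
Since $W\ge1$, the function $C$ is finite, continuous and increasing, with $0\le C(x)\le C(0)+\log(1+x)$.

Reversing the order of $Z_1,\ldots,Z_n$ shows that, under $P_\infty$, $R_n^r$ has the law of $re^{S_n}+\sum_{k=1}^ne^{S_k}$. Thus $R_n^r$ converges in law to $\pi$, and
$$\sup_nE_\infty(R_n^r)^{1/2}<\infty,\qquad \lim_{n\to\infty}C_n(r)=C_\infty ,\tag{6}$$
where the second statement follows from the first by uniform integrability.

### A.2 Proof of Proposition 1

Fix $r$ and write $T=T_A^r$. For large $A$ we have $P_\infty(T>\nu)>0$ for every $\nu$, because $P_\infty(Z_1<-\varepsilon)>0$ for some $\varepsilon>0$. Set
$$c_A(x)=\log A+\kappa-I\,E_0T_A^x .$$
The function $c_A$ is nondecreasing and converges pointwise to $C$ by (2). The convergence is therefore locally uniform. By the Markov property,
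$$I\,D_\nu(T)=\log A+\kappa-E_\infty[c_A(R_\nu^r)\mid T>\nu].$$
In view of (1) and (3), it suffices to prove that
$$\inf_\nu E_\infty[c_A(R_\nu^r)\mid T>\nu]\longrightarrow\inf_\nu C_\nu(r).\tag{7}$$

**Step 1: Fixed change times.** At $\tau=T_A^x$ we have $A\le R_\tau^x\le e^{S_\tau}(x+W)$. Wald's identity gives
$$I\,E_0\tau=E_0S_\tau\ge\log A-C(x).$$
Hence $c_A(0)\le c_A(x)\le\kappa+C(x)$. For each fixed $\nu$ we have $P_\infty(T>\nu)\to1$, so dominated convergence gives
$$E_\infty[c_A(R_\nu^r)\mid T>\nu]\to C_\nu(r).$$
This proves the upper bound in (7).

**Step 2: Late change times.** Fix $k\ge1$ and $M>0$, and let $\nu\ge k$. Define
$$B=\{T>\nu-k\},\qquad B'=\{R_j^r\ge A\text{ for some }\nu-k<j\le\nu\},$$
so that $\{T>\nu\}=B\setminus B'$. The event $B$ is decreasing in the independent variables $Z_1,\ldots,Z_\nu$, and $B'$ is increasing. Such events are negatively correlated (Harris, 1960). Therefore
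$$P_\infty(B'\mid B)\le P_\infty(B')\le kA^{-1/2}\sup_nE_\infty(R_n^r)^{1/2}=:\varepsilon_A ,$$
and $\varepsilon_A\to0$ by (6).

The variable $R'=\sum_{j=\nu-k}^{\nu-1}e^{S_\nu-S_j}$ is at most $R_\nu^r$, is independent of $B$, and has the law of $R_k^0$. Since $C\ge0$, we have, uniformly in $\nu\ge k$,
$$\begin{aligned}E_\infty[c_A(R_\nu^r)\mid T>\nu]&\ge E_\infty[C(R'\wedge M)\mid B\setminus B']-o(1)\\&\ge E_\infty C(R_k^0\wedge M)-C(M)\varepsilon_A-o(1).\end{aligned}$$
Use Step 1 for $\nu<k$, and let first $A\to\infty$ and then $M\to\infty$. The lower limit of the left side of (7) is at least $\min\{\inf_\nu C_\nu(r),\,C_k(0)\}$. By (6), $C_k(0)\to C_\infty\ge\inf_\nu C_\nu(r)$ as $k\to\infty$. This proves (7). ∎

### A.3 Proof of Lemma 1

Let $W'=\sum_{k\ge\nu}e^{-(S_k-S_\nu)}$. Under $P_\nu$, this variable is independent of $X_1,\ldots,X_\nu$ and has the $P_0$-law of $W$. Hence $C_\nu(x)=E_\nu\log(R_\nu^x+W')$. Moreover,
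$$R_\nu^x+W'=e^{S_\nu}(x+W),$$
which gives the first identity. Since $dP_\nu/dP_0=e^{-S_\nu}$ and $\sum_\nu e^{-S_\nu}=W$, Tonelli's theorem gives the second. ∎

### A.4 A moment comparison

**Lemma 2.** *There are $a\in(0,1)$ and $K<\infty$ such that $E_\nu W^{-a}\le K\,E_\nu W^{-1}$ for every finite $\nu$.*

*Proof.* Unmarked probabilities and expectations are under $P_\infty$. The constants $c,K>0$ may change from line to line but do not depend on the time index.

Let $\theta\in(0,1)$ minimize $m$, put $\rho=m(\theta)$, and fix $a\in(\theta,1)$. Write
$$Y_n=-S_n,\qquad M_n=\max_{0\le k\le n}Y_k,\qquad b_n=\rho^n(n+1)^{-3/2}.$$
Splitting the sum at $n/2$ shows that
$$\sum_{k=0}^nb_kb_{n-k}\le Kb_n.\tag{8}$$

**Step 1: The endpoint of the walk.** Let $\tilde P$ have density $e^{\theta S_n}/\rho^n$ on the first $n$ observations. Since $m'(\theta)=0$, the walk $Y$ is centered under $\tilde P$, with nonlattice steps of finite variance $\sigma^2>0$. The local limit theorem (Stone, 1965) states that
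$$\sup_y\Big|\sqrt n\,\tilde P(y<Y_n\le y+1)-(2\pi\sigma^2)^{-1/2}e^{-y^2/(2n\sigma^2)}\Big|\to0 .$$
The function $e^{\theta y-ay^+}$ decays exponentially in both directions. So for $n\ge1$,
$$u_n:=Ee^{-aY_n^+}=\rho^n\tilde Ee^{\theta Y_n-aY_n^+}\le K\rho^nn^{-1/2},$$
$$p_n:=P(Y_n\le0)=\rho^n\tilde E[e^{\theta Y_n};Y_n\le0]\ge c\rho^nn^{-1/2}.$$
For small $n$, the last bound uses $p_n\ge p_1^n>0$.

**Step 2: The maximum of the walk.** Put $e_n=Ee^{-aM_n}$ and $q_n=P(M_n=0)$. Spitzer's (1956) identity and its limit as $a\to\infty$ state that, for $|z|<1$,
$$\sum_{n\ge0}e_nz^n=\exp\sum_{n\ge1}\frac{u_n}{n}z^n,\qquad \sum_{n\ge0}q_nz^n=\exp\sum_{n\ge1}\frac{p_n}{n}z^n .$$
The second identity gives $q_n\ge p_n/n$. By Step 1 and (8), the $j$-fold convolution of $(u_n/n)$ is at most $K^jb_n$. Expanding the first exponential therefore yields
$$cb_n\le q_n\le e_n\le Kb_n.\tag{9}$$

**Step 3: The two moments.** Since $W\ge e^{M_\nu}$, (9) gives $E_\nu W^{-a}\le Kb_\nu$.

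For the other moment, let $\Sigma=\sum_{k=0}^\nu e^{Y_k}$. Fix $k\le\nu$ and put $M'=\max_{k\le j\le\nu}(Y_j-Y_k)$. On $\{M_\nu=0\}$ we have $M_k=0$ and $Y_k\le-M'\le-aM'$. By independence,
$$E[e^{Y_k};M_\nu=0]\le q_ke_{\nu-k}.$$
Summing over $k$ and using (8) and (9) gives $E[\Sigma;M_\nu=0]\le Kb_\nu$. By the Cauchy–Schwarz inequality,
$$E\,\Sigma^{-1}\ge\frac{q_\nu^2}{E[\Sigma;M_\nu=0]}\ge cb_\nu .$$
Finally, $W\le\Sigma W'$, with $W'\ge1$ as in Section A.3. Hence
$$E_\nu W^{-1}\ge E\,\Sigma^{-1}\cdot E_0W^{-1}\ge cb_\nu .$$
∎

### A.5 Proof of Theorem 1

**Part (i).** By (6), the supremum in Proposition 1 is nonnegative. It is zero exactly when $C_\nu(r)\ge C_\infty$ for every $\nu$, that is, when $r\ge r_c$.

**Part (ii).** We have $\log(1+y)\le y^a/a$ for $y\ge0$. Lemmas 1 and 2 give
$$\int U_\nu\,d\pi\le\frac1a\int x^a\,d\pi\cdot E_\nu W^{-a}\le K'E_\nu W^{-1},$$
with $K'$ independent of $\nu$. Since $W\ge1$, concavity gives $\log(1+r/W)\ge W^{-1}\log(1+r)$. So
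$$U_\nu(r)\ge\log(1+r)\,E_\nu W^{-1}.$$
Taking $r=r_\nu$ shows that $\log(1+r_\nu)\le K'$ for every $\nu$.

**Part (iii).** Let $H=\sum_\nu U_\nu$. By Lemma 1, $H(x)\le x$, and
$$U_0'(x)=E_0\frac1{x+W},\qquad H'(x)=E_0\frac W{x+W}=1-xU_0'(x).$$
Therefore
$$\Big(\frac{H'}{U_0'}\Big)'(x)=\frac{E_0(x+W)^{-2}}{\big(E_0(x+W)^{-1}\big)^2}-1>0 .$$
The inequality is strict because $W$ is not constant. Indeed, $W=1+e^{-Z_1}W'$ with $W'$ a copy of $W$, and $Z_1$ is not constant. The recursion for $R$ shows in the same way that $\pi$ is not a point mass.

Thus $H=\Phi\circ U_0$ with $\Phi$ strictly convex, and Jensen's inequality gives
$$\int H\,d\pi>\Phi\Big(\int U_0\,d\pi\Big)=H(r^*).$$
If $r_\nu\le r^*$ for all $\nu$, then $\int U_\nu\,d\pi\le U_\nu(r^*)$ for all $\nu$. Summing over $\nu$ contradicts the last display. ∎

## Appendix B: Proofs of Theorems 2 and 3

### B.1 Sign changes

Fix $A>0$ and $c\in\mathbb R$, and let
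$$u(s,x)=E_\infty\big[(h(R_s^x)-c)\mathbf 1\{T_A^x>s\}\big],\qquad s\ge0,\ 0\le x\le A.$$
The function $u$ is bounded, and it is continuous except at $(0,A)$. This follows from dominated convergence: $R_s^x$ is continuous in $(s,x)$, the time $T_A^x$ is almost surely continuous at each given $x$, and $P_\infty(T_A^x=s)=0$ for $(s,x)\ne(0,A)$.

For $t>0$, the *boundary* of $[0,t]\times[0,A]$ consists of the *bottom* $\{(0,x):x<A\}$ and the *side* $\{(s,A):0<s\le t\}$. We order it by increasing $x$ along the bottom and then by increasing $s$ along the side. A *solution* is a smooth function $w$ on the rectangle with $\partial_sw=Lw$.

**Lemma 3.** *Let $w$ be a solution and $g=u-w$. Suppose $0\le x_1<\dots<x_n<A$ and the numbers $g(t,x_i)$ are nonzero and alternate in sign. Then $g$ takes the same signs, in the same order, at $n$ points of the boundary.*

*Proof.* Start $R$ at $x_i$ and let $\sigma=T_A^{x_i}\wedge t$. The process $g(t-s\wedge\sigma,R_{s\wedge\sigma})$ is a bounded martingale, by the Markov property for $u$ and Itô's formula for $w$. It is continuous because $T_A^{x_i}\ne t$ almost surely. With positive probability it never vanishes, since otherwise stopping at its first zero would give $g(t,x_i)=0$.

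So for each $i$ there is a continuous path from $(t,x_i)$ to the boundary along which $g$ keeps its sign. Neighboring paths carry opposite signs and cannot meet. If the lower of the two reaches level $A$, the upper has reached it earlier, and so ends at a larger value of $s$. If the lower ends on the bottom, the upper ends to its right or on the side. The endpoints are therefore in the stated order. ∎

Take $w=0$. The boundary values are $h-c$ on the bottom and $0$ on the side, so the pattern $(+,-)$ never occurs. As $c$ is arbitrary,
$$x\mapsto E_\infty[h(R_t^x)\mid T_A^x>t]\quad\text{is nondecreasing on }[0,A).\tag{10}$$

**Lemma 4 (Comparison).** *Let $y$ be smooth on $[0,A]$, with $y'>0$, $\int y\,dQ_A\le0$, and $y(z)=0$ for some $z\in(0,A)$. Suppose that for each $t\ge0$ there is a solution $w$ with $w(t,\cdot)=y$ such that:*

*(a) $\partial_xw(0,\cdot)>0$ and $h'/\partial_xw(0,\cdot)$ is nonincreasing;*

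*(b) $s\mapsto w(s,A)$ never takes a negative value after a positive one.*

*Then $D_t(T_A^r)<d_A$ for all $t\ge0$ and all $r\in(z,A)$.*

*Proof.* Take $c=\int h\,dQ_A$, which is less than $h(A)$. By (4), we must show that $u(t,r)>0$.

For $t=0$, condition (a) says that $h$ is an increasing concave function of $y$. Jensen's inequality then gives $c\le h(z)<h(r)$. Now fix $t>0$ and write $U=u(t,\cdot)$.

**Step 1: For every $b>0$, the function $U-by$ has no sign pattern $(+,-,+)$ on $[0,A)$.** By Lemma 3, it suffices to exclude this pattern for $u-bw$ on the boundary. On the bottom, this function is $h-c-bw(0,\cdot)$, which is quasiconcave by (a). On the side it is $-bw(s,A)$.

If $w(0,A)>0$, the side values are nonpositive by (b). The pattern would then lie entirely in the bottom, which quasiconcavity forbids.

If $w(0,A)\le0$, the bottom function is positive at $x=A$, so the bottom contains no pattern $(+,-)$. By (b), the side contains no pattern $(-,+)$. The middle point of the pattern can therefore lie in neither part.

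**Step 2: Integration against $Q_A$.** Quasi-stationarity gives
$$\int U\,dQ_A=e^{-\lambda_At}\int(h-c)\,dQ_A=0 .$$
The killed semigroup has a self-adjoint generator on $L^2((0,A),\pi)$, so it is injective and $U\not\equiv0$. Hence $U$ is positive somewhere.

Suppose $U(r)\le0$ for some $r\in(z,A)$. By (10), $U\le0$ on $[0,r]$. Thus
$$b^*=\max_{[r,A]}U/y>0 .$$
For $b\in(0,b^*)$, the function $U-by$ is negative at $r$ and positive at some point of $(r,A)$. By Step 1 it is nonpositive on $[0,r]$. Letting $b\uparrow b^*$ gives $U\le b^*y$ on $[0,A]$, with strict inequality near $r$. Therefore
$$0=\int U\,dQ_A<b^*\int y\,dQ_A\le0,$$
a contradiction. ∎

### B.2 The function $\psi$

**Lemma 5.** *We have $L_0v=-v/4$, $\psi'=v$, $L\psi=-\psi/4$ and $\int\psi\,d\pi=0$. In particular, $\psi$ has a unique zero $\bar r>0$. Moreover, $h'/v$ is strictly decreasing.*

*Proof.* Direct differentiation gives
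$$\Big(L_0+\frac14\Big)\frac{e^{-s}}{\sqrt{s(1+sx)}}=\frac12\,\frac{\partial}{\partial s}\,\frac{e^{-s}\sqrt s}{(1+sx)^{3/2}} .$$
Integrating over $s$ gives $L_0v=-v/4$. Hence $\psi'=-4L_0v=v$ and $L\psi=x^2v'+v=-\psi/4$. Next,
$$\int_0^B\psi\,d\pi=-4\int_0^B(e^{-1/x}v)'\,dx=-4e^{-1/B}v(B)\to0\quad\text{as }B\to\infty .$$
Since $\psi$ is strictly increasing and bounded below, it is $\pi$-integrable with mean zero, and it has exactly one zero.

Finally, fix $x$ and consider the probability laws on $s>0$ with densities proportional to
$$e^{-s}s^{-1/2}(1+sx)^{-1/2}\qquad\text{and}\qquad e^{-s}s(1+sx)^{-1}.$$
The quantity $-v'/v$ is half the mean of $s/(1+sx)$ under the first law, and $-h''/h'$ is its mean under the second. Both $s/(1+sx)$ and the likelihood ratio $s^{3/2}(1+sx)^{-1/2}$ increase in $s$. Hence $-h''/h'>-v'/v$. ∎

### B.3 Proof of Theorem 2

**Step 1: A bound below the mean.** Choose $\varepsilon>0$ so small that
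$$4\varepsilon A(A+1)<1,\qquad 4\varepsilon\le\min_{[0,A]}(-h''/h').$$
Let $y(x)=x-\varepsilon x^2-k$, with $k$ chosen so that $\int y\,dQ_A=0$. This function is strictly increasing and strictly concave on $[0,A]$, so its zero $z$ satisfies $0<z<\mu_A$. Given $t$, define
$$w(s,x)=-\alpha(s)x^2+(1+\varepsilon-\alpha(s))x+\beta(s),$$
where $\alpha(s)=\varepsilon e^{-2(t-s)}$, $\beta'=1+\varepsilon-\alpha$ and $\beta(t)=-k$. Then $w(t,\cdot)=y$, and
$$\partial_sw=Lw=1+\varepsilon-\alpha-2\alpha x(x+1)>0 .$$
This gives (b). Also $\partial_xw\ge\frac12$ and $-\partial_x^2w/\partial_xw\le4\varepsilon\le-h''/h'$, which gives (a). So Lemma 4 applies with this $z$.

**Step 2: A bound independent of $A$.** If $A\le\bar r$, then $z<\bar r$ already. Suppose $A>\bar r$. Take $y=\psi$ and $w(s,x)=e^{(t-s)/4}\psi(x)$. By Lemma 5, $w$ is a solution satisfying (a), and (b) holds because $w(s,A)>0$. Dynkin's formula with $R_0\sim Q_A$ gives
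$$0<\psi(A)-\int\psi\,dQ_A=\frac1{\lambda_A}\int L\psi\,dQ_A=-\frac1{4\lambda_A}\int\psi\,dQ_A .$$
So $\int\psi\,dQ_A<0$, and Lemma 4 applies with the zero $\bar r$.

Set $z_A=\min\{z,\bar r\}$. The weak inequality at $z_A$ follows from the continuity of $u$. ∎

### B.4 Proof of Theorem 3

If $r\ge\bar r$, Theorem 2 gives $J(T_A^r)\le d_A$ for every $A>r$. Since $h(A)-h(A-r)\to0$, (4) and (5) show that $r$ is third-order optimal.

For the converse, let $G(t,x)=E_\infty h(R_t^x)$.

**Step 1: A monotone ratio.** Differentiating in $x$ and changing measure,
$$\partial_xG(t,x)=E_\infty[e^{S_t}h'(R_t^x)]=E_0h'(R_t^x).$$
Since $v$ is bounded and $L_0v=-v/4$, the process $e^{t/4}v(R_t^x)/v(x)$ is a positive $P_0$-martingale. Let $\hat P^x$ be the law with this density process. Then
$$q(t,x):=\frac{e^{t/4}\,\partial_xG(t,x)}{v(x)}=\hat E^x\big[(h'/v)(R_t)\big].$$
Under $\hat P$, the process $R$ is a one-dimensional diffusion, so two copies can be coupled to stay ordered by merging them when they meet. As $h'/v$ is decreasing, $q(t,\cdot)$ is nonincreasing.

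**Step 2: The ratio flattens along a sequence of times.** The Markov property and Step 1 give
$$q(t+1,0)=\hat E^0q(t,R_1)\le q(t,0)-\hat P^0(R_1\ge x)\,\big[q(t,0)-q(t,x)\big].\tag{11}$$
Here $\hat P^0(R_1\ge x)>0$ for every $x$.

By time reversal, $R_t^0$ has the law of $\int_0^te^{S_s}ds$. This integral is at most $et$ if $S$ has not reached $1$ by time $t$. Under $P_0$, the hitting time of $1$ has density $(4\pi s^3)^{-1/2}e^{-(1-s)^2/(4s)}$. Also $h'(x)\ge e^{-1}/(1+x)$. It follows that $q(t,0)\ge ct^{-5/2}$ for some $c>0$ and all $t\ge1$.

Thus the nonincreasing sequence $q(n,0)$ does not decay geometrically, and there are times $t_n$ with $q(t_n+1,0)/q(t_n,0)\to1$. By (11),
$$1\ge q(t_n,x)/q(t_n,0)\to1\qquad\text{for every }x .$$

**Step 3: The sign of the gain.** Let $N_n=e^{-t_n/4}q(t_n,0)$. By Step 2,
$$\frac{G(t_n,x)-G(t_n,0)}{N_n}=\int_0^xv(y)\frac{q(t_n,y)}{q(t_n,0)}\,dy\longrightarrow\psi(x)-\psi(0).$$
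The left side is nonnegative and bounded by its limit, which is $\pi$-integrable. Stationarity gives $\int G(t,\cdot)\,d\pi=1$, and $\int\psi\,d\pi=0$ by Lemma 5. Subtracting the $\pi$-average from the value at $x=r$, we obtain
$$\frac{G(t_n,r)-1}{N_n}\longrightarrow\psi(r).$$
If $r<\bar r$, there is therefore a time $t$ with $G(t,r)<1$. By (4) and (5),
$$\liminf_{A\to\infty}\big[J(T_A^r)-J^*(A-r)\big]\ge1-G(t,r)>0 .$$

Finally, $h$ is a strictly concave function of $\psi$ by Lemma 5. Jensen's inequality gives $h(r^*)=1=\int h\,d\pi<h(\bar r)$, so $r^*<\bar r$. ∎

## Appendix C: Proof of Theorem 4

**Step 1: The head start $r(\gamma)$.** We have
$$p(x)=\int_0^\infty\frac{e^{-s}}{1+sx}\,ds .$$
So $p$ is strictly convex and decreases from $1$ to $0$. Comparing integrands shows that $h'+p'>0$ on $(0,\infty)$. The identity $xh'=1-p$ gives
$$Lh=2p-1,\qquad x^2p'+p=1-h .$$
Apply Dynkin's formula to a primitive of $p$. The equation $F(0)=0$ becomes
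$$\Theta(r,\gamma):=h(r)+\frac1\gamma\int_r^{r+\gamma}p(x)\,dx=1 .$$
The function $\Theta$ is strictly decreasing in $\gamma$. It is strictly increasing in $r$, because convexity of $p$ gives $\partial_r\Theta>h'(r)+p'(r)\ge0$. Also $\Theta(0,\gamma)<1<\Theta(r^*,\gamma)$, and $\Theta(r,\gamma)\to h(r)$ as $\gamma\to\infty$. So $r(\gamma)$ is unique and increases strictly to $r^*$.

Next, $h(2)=e^{1/2}\mathrm E_1(1/2)<1.65\times0.57<1$. Hence $r^*>2$ and $p(r^*)=1/r^*<\frac12$, so $x_0<r^*$. As $\gamma$ runs over $(0,\infty)$, the value $\Theta(x_0,\gamma)$ decreases from $h(x_0)+p(x_0)>1$ to $h(x_0)<1$. Thus $\gamma_0$ is well defined, and $r(\gamma)>x_0$ if and only if $\gamma>\gamma_0$.

**Step 2: The conjectured inequality fails.** Let $\gamma>\gamma_0$ and $r=r(\gamma)$. As $t\downarrow0$ we have $P_\infty(T\le t)=o(t)$, so Dynkin's formula gives
$$E_\infty\big[(h(r)-h(R_t^r))\mathbf 1\{T>t\}\big]=-t\,Lh(r)+o(t).$$
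The left side is bounded in $t$. Hence
$$\lim_{\lambda\to\infty}\lambda^2F(\lambda)=-Lh(r)=1-2p(r)>0 .$$

**Step 3: The candidate is not minimax.** Since $Lh$ is bounded and $Lh(r^*)<0$, the same expansion without killing yields a $\lambda>0$ such that
$$\eta:=1-\lambda\int_0^\infty e^{-\lambda t}G(t,r^*)\,dt>0 .$$
By (4), the conditional delay of the candidate under the exponential prior with this rate and no atom is
$$h(\gamma+r(\gamma))-\frac{\int_0^\infty e^{-\lambda t}E_\infty[h(R_t^{r(\gamma)});T>t]\,dt}{\int_0^\infty e^{-\lambda t}P_\infty(T>t)\,dt}.$$
Since $r(\gamma)<r^*$, the numerator is at most $(1-\eta)/\lambda$. The denominator tends to $1/\lambda$ as $\gamma\to\infty$. So the risk of the candidate is at least $h(\gamma)-1+\eta-o(1)$.

The rule $T^{\bar r}_{\gamma+\bar r}$ has the same mean time to false alarm. By Theorem 2 and (5), its risk is at most $h(\gamma)-1+o(1)$. ∎
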